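# A short proof of the linear–quadratic dichotomy for linear order rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guingona and Parnes showed that linear order rank, if finite on singletons, grows linearly in NIP theories and at least quadratically in all other theories. We give a short, self-contained proof from compactness and the classical Ramsey theorem. It includes their finer results that, under NIP, the rank is additive and equals op-dimension on every partial type. The main new step is an elementary argument about black and white boxes in $\mathbb Q^m$.

## 1. The theorem and earlier work

Let $T$ be a complete theory with a sufficiently saturated and homogeneous model $\mathfrak C$. Variables denote finite tuples, formulas may have parameters, and partial types are consistent and over small sets.

A formula $\varphi(x,z)$ *shatters* a family $(a_u)_{u\in U}$ if every subset of $U$ has the form $\{u:\ \models\varphi(a_u,c)\}$. Its *VC-dimension* is the supremum of the sizes of the finite families that it shatters. The theory is *NIP* if every formula has finite VC-dimension.

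The *linear order rank* $\operatorname{Rk}(\pi)$ of a partial type $\pi(x)$ is the supremum of the integers $m$ for which there are formulas $\psi_1(x,x'),\dots,\psi_m(x,x')$ with the following property. For every finite set $X$ with linear orders $<_1,\dots,<_m$, there is $f:X\to\pi(\mathfrak C)$ such that
$$u<_i v\iff\ \models\psi_i(f(u),f(v))\qquad(u,v\in X,\ 1\le i\le m).$$
This is $\operatorname{Rk}_{\mathbf{LO}}$ of [GP]. Write $r(n)$ for the rank of $x=x$ with $|x|=n$. Write $\pi\times\rho$ for $\pi(x)\cup\rho(y)$, with $x$ and $y$ disjoint. The definition of op-dimension, $\operatorname{op}(\pi)$, is recalled in Section 3.

**Theorem** (Guingona–Parnes).

1. *If $T$ is NIP, then for all partial types $\pi,\rho$,*
$$\operatorname{Rk}(\pi)=\operatorname{op}(\pi),\qquad \operatorname{Rk}(\pi\times\rho)=\operatorname{Rk}(\pi)+\operatorname{Rk}(\rho).$$
*In particular $r(n)=n\,r(1)$.*
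2. *If $T$ is not NIP, there is $C>0$ such that $r(n)\ge Cn^2$ for all sufficiently large $n$.*

For $r(1)<\infty$ this gives the dichotomy of [GP, Theorem 6.29]. Part 1 also contains [GP, Proposition 6.9 and Example 6.10].

**Earlier proofs.** The hard inequality is $\operatorname{op}\le\operatorname{Rk}$. The argument in [GP], modelled on [GHS], uses the structural Ramsey theorem for sets with $m$ linear orders, generalized indiscernibles indexed by their Fraïssé limit, self-similarity of that limit, and a transposition procedure repeated for every pair of sign vectors. Additivity is then imported from Guingona and Hill [GH, Theorem 2.2]. Part 2 is obtained by counting bipartite graphs to code orders in the random graph, and composing this coding with a coding of graphs in $T$.

Other proofs of subadditivity are due to Simon [S, Section 4] and, without NIP, to Takeuchi and Tsuboi [TT]. Simon also obtains independent $\bigvee$-definable linear quasi-orders from op-dimension. That deeper result uses limit types and a theory of mutually stable sequences. Walsberg [W] relates op-dimension to trace definability.

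**What is new.** The contribution is the proof. Lemma 3 yields $\operatorname{op}\le\operatorname{Rk}$ by one extremal argument, straight from the definition of VC-dimension. It needs finite VC-dimension only for the formulas witnessing the op-dimension. The same kind of indiscernible grid gives a short proof of additivity, so nothing is imported from the papers above. Part 2 becomes a direct construction. We use no Fraïssé limits, structural Ramsey theory or limit types.

## 2. Quadratic growth

*Proof of part 2.* Let $\varphi(x,z)$ have infinite VC-dimension and put $k=|x|+|z|$. Let $X$ be a finite set with $\ell^2$ linear orders $<_{ij}$, where $1\le i,j\le\ell$. Choose a shattered family $(a_{u,i})_{u\in X,\,i\le\ell}$. For each $v\in X$ and $j\le\ell$, choose $c_{v,j}$ such that
$$\models\varphi(a_{u,i},c_{v,j})\iff u<_{ij}v\qquad\text{for all }u,i.$$
Put $f(u)=(a_{u,1},\dots,a_{u,\ell},c_{u,1},\dots,c_{u,\ell})$. Then the formula $\varphi(x_i,z'_j)$ codes $<_{ij}$. Adding dummy coordinates, we get
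$$r(n)\ge\lfloor n/k\rfloor^2\ge n^2/(4k^2)\qquad(n\ge k).\qquad\blacksquare$$

This is the familiar device of pairing shattered points with the parameters that cut them out, used $\ell$ times on each side. It works for arbitrary binary relations in place of orders.

## 3. Patterns

An *$m$-pattern* in $\pi$ consists of formulas $\varphi_i(x,z_i)$ for $1\le i\le m$, tuples $a_g\models\pi$ for $g\in\mathbb Q^m$, and tuples $c_{i,t}$ for $t\in\mathbb Q$, such that
$$\models\varphi_i(a_g,c_{i,t})\iff g_i<t\qquad\text{whenever }t\ne g_i.\tag{1}$$
Any nonempty open interval can replace $\mathbb Q$ here. The *op-dimension* $\operatorname{op}(\pi)$ is the supremum of the $m$ for which $\pi$ has an $m$-pattern. This agrees with the definition by IRD-patterns in [GP]: use compactness in one direction, and take half-integer $g_i$ and integer $t$ in the other.

As observed in [GP], every theory satisfies
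$$\operatorname{Rk}(\pi)\le\operatorname{op}(\pi).\tag{2}$$
Indeed, let $\psi_1,\dots,\psi_m$ witness $\operatorname{Rk}(\pi)\ge m$, and let $S\subseteq\mathbb Q$ be finite. Let $<_i$ order $S^m$ by the $i$th coordinate, breaking ties arbitrarily, and take the corresponding $f$. Then $\varphi_i=\psi_i$, $a_g=f(g)$ and $c_{i,t}=f(t,\dots,t)$ satisfy (1) for indices from $S$. Compactness gives an $m$-pattern.

From now on, name the parameters of the given types and pattern formulas by constants. Call a pattern *indiscernible* if, for every $\sigma=(\sigma_1,\dots,\sigma_m)\in\operatorname{Aut}(\mathbb Q,<)^m$, the substitution
$$a_g\mapsto a_{\sigma g},\qquad c_{i,t}\mapsto c_{i,\sigma_i t}$$
preserves types. Equivalently, the type of a finite tuple from the pattern depends only on the order type of its indices in each coordinate separately. The following extraction is standard.

**Lemma 1.** *If $\pi$ has an $m$-pattern, then it has an indiscernible one with the same formulas.*

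*Proof.* By compactness it suffices to meet finitely many of the requirements. Suppose that they involve a finite set $\Delta$ of formulas and at most $k$ indices in each coordinate.

Colour each $mk$-element subset of $\mathbb N$ as follows. Cut it into $k$-element blocks $S_1<\dots<S_m$, and record the truth values of $\Delta$ on the part of the given pattern indexed by $S_1,\dots,S_m$, identifying each $S_i$ with $\{1,\dots,k\}$ in increasing order. By Ramsey's theorem there is an infinite homogeneous set. Choose $2k$-element blocks $H_1<\dots<H_m$ in it, and restrict the $i$th coordinate of the pattern to the lower half of $H_i$.

The indices of any tuple in this restriction can be padded from the upper halves so that they form initial segments of $k$-element sets $S_i\subseteq H_i$. Hence the truth values of $\Delta$ depend only on the order types of the indices. The conditions $a_g\models\pi$ and (1) are inherited. ∎

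## 4. Additivity

The division of the rows into two classes in the next proof follows [S, Section 4]. Having the $a_g$ inside the indiscernible pattern makes the limit types used there unnecessary.

**Lemma 2.** *In any theory, $\operatorname{op}(\pi\times\rho)=\operatorname{op}(\pi)+\operatorname{op}(\rho)$.*

*Proof.* Putting patterns in $\pi$ and $\rho$ side by side gives $\ge$.

For the converse, take an indiscernible $m$-pattern in $\pi\times\rho$, with formulas $\varphi_i(x,y,z_i)$ and tuples $(a_g,b_g)$ and $c_{i,t}$. Let $C_i=(c_{i,t})_{t\ne0}$. Let $Y$ be the set of $i$ such that the sequence $C_i$ is indiscernible over $a_{\mathbf 0}$ together with all $C_j$, $j\ne i$. We show that $\operatorname{op}(\rho)\ge|Y|$ and $\operatorname{op}(\pi)\ge m-|Y|$.

*The rows in $Y$.* Let $g\in\mathbb Q_{>0}^{Y}$. Shifting one row at a time, we see that the families $(c_{i,t-g_i})$ and $(c_{i,t})$, indexed by $i\in Y$ and $0<t\ne g_i$, have the same type over $a_{\mathbf 0}$. An automorphism fixing $a_{\mathbf 0}$ and taking the first family to the second sends $b_{\mathbf 0}$ to some $b'_g\models\rho$. For these $i$ and $t$,
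$$\models\varphi_i(a_{\mathbf 0},b'_g,c_{i,t})\iff 0<t-g_i.$$
This is a $|Y|$-pattern in $\rho$.

*The other rows.* Let $i\notin Y$. Some formula $\chi(a_{\mathbf 0},c_{i,t_1},\dots,c_{i,t_k})$, with further parameters from the other $C_j$, has nonconstant truth value as $t_1<\dots<t_k$ range over the nonzero rationals. By indiscernibility of the pattern, its value depends only on how many of the $t$'s are negative. So for some $l$ it differs between $l-1$ and $l$ negative entries.

Fix $l-1$ negative and $k-l$ positive entries, and let $t_l$ vary near $0$. Negating if necessary, we obtain a formula $\theta_i(x,z_i)$, whose parameters are finitely many $c_{j,s}$ with $s\neq0$, such that
$$\models\theta_i(a_{\mathbf 0},c_{i,t})\iff 0<t\qquad(0<|t|<\varepsilon).$$
Here we choose one rational $\varepsilon>0$ smaller than $|s|$ for every parameter $c_{j,s}$ of every $\theta_i$.

Any $g\in(-\varepsilon,\varepsilon)^m$ can be moved to $\mathbf 0$ by a $\sigma$ whose components are the identity outside $(-\varepsilon,\varepsilon)$. Such a $\sigma$ fixes the parameters, so
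$$\models\theta_i(a_g,c_{i,t})\iff g_i<t\qquad(|t|<\varepsilon,\ t\ne g_i).$$
Setting $g_j=0$ for $j\in Y$ gives an $(m-|Y|)$-pattern in $\pi$. ∎

## 5. Recovering the orders

A pattern compares a point $a_g$ with a parameter $c_{i,t}$. To bound the rank from below, we must compare $a_g$ with $a_h$.

Fix an indiscernible $m$-pattern. A *box* is a product $B=B_1\times\dots\times B_m$ of nonempty open intervals of $\mathbb Q$ with rational endpoints. A point $e$ is *clear of $B$* if $e_j\notin B_j$ for **every** $j$. Put
$$E_B=\{a_e: e\text{ is clear of }B\}.$$
If each $\sigma_j$ is the identity outside $B_j$, then $\sigma$ fixes all points clear of $B$. Hence
$$\text{for }g,h\in B,\quad \operatorname{tp}(a_g,a_h/E_B)\text{ depends only on the signs of the }g_j-h_j.\tag{3}$$

**Lemma 3.** *Suppose that $\varphi_i$ has finite VC-dimension. Let $B$ be a box, and let $g,h,g',h'\in B$ satisfy $g_i<h_i$ and $g'_i>h'_i$. Then*
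$$\operatorname{tp}(a_g,a_h/E_B)\ne\operatorname{tp}(a_{g'},a_{h'}/E_B).$$

*Proof.* We may assume $i=1$. Let $d$ be the VC-dimension of $\varphi_1$. Each parameter $c$ from $\mathfrak C$ colours $\mathbb Q^m$: a point $e$ is *black* if $\models\varphi_1(a_e,c)$, and *white* otherwise. A *mixed pair* consists of one black and one white point. Two sets are *apart* if, in each coordinate, the projection of one lies entirely below the projection of the other. We first note:

$(*)$ *For every $c$, a family of pairwise apart mixed pairs has at most $d$ members. Consequently every box contains a monochromatic box.*

To see this, choose one point from each of $n$ pairwise apart mixed pairs. The $2^n$ choices have the same order type in each coordinate, so the corresponding tuples of $a$'s have the same type. The choices also exhibit all $2^n$ colourings. Thus any one of these tuples is shattered, and $n\le d$. For the second assertion, take $d+1$ pairwise apart boxes inside the given box. One of them contains no mixed pair.

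Now suppose that the lemma fails for one box. By indiscernibility it fails for every box.

A *step* for $c$ is a set $(I\cup J)\times R$, where $I<J$ are intervals, $I\times R$ is a black box and $J\times R$ is a white box. (If $m=1$, omit the second factors throughout.) By (1), the parameter $c_{1,0}$ has a step. So by $(*)$ we can choose a parameter $c$, a step $S=(I\cup J)\times R$ for $c$, and mixed pairs $P_1,\dots,P_n$ for $c$, such that

> $S,P_1,\dots,P_n$ are pairwise apart, and $n\geq 0$ is as large as possible.

We will find such a system with $n+1$ pairs.

*Reversing a pair.* Pick $s\in I$ and $t\in J$, and put $I'=I\cap(-\infty,s)$ and $J'=J\cap(t,\infty)$. Pick $(m-1)$-dimensional boxes $R',R''$ whose closures lie in $R$ and are apart. Let $B=(s,t)\times R''$, and let $p$ and $q$ be its least and greatest corners. Then $p$ is black and $q$ is white. The points $p$ and $q$, all points of $P_1,\dots,P_n$, and all points of $(I'\cup J')\times R'$ are clear of $B$.

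Let $g,h,g',h'$ witness the failure of the lemma for $B$. By (3) we may assume $g_1\in I$ and $h_1\in J$, so that $g$ is black and $h$ is white. Take an automorphism over $E_B$ sending $(a_g,a_h)$ to $(a_{g'},a_{h'})$, and let $c'$ be the image of $c$.

From now on, colours refer to $c'$. Points clear of $B$ have kept their colours, while $g'$ is black and $h'$ is white. In order of increasing first coordinate we have:

| $I'\times R'$ | $p$ | $h'$ | $g'$ | $q$ | $J'\times R'$ |
|:-:|:-:|:-:|:-:|:-:|:-:|
| black | black | white | black | white | white |

*Finding a new step.* By $(*)$ there is a monochromatic box $K\times R^*\subseteq(h'_1,g'_1)\times R'$.

- If it is white, take the step $(I'\cup K)\times R^*$ and the mixed pair $\{g',q\}$.
- If it is black, take the step $(K\cup J')\times R^*$ and the mixed pair $\{p,h'\}$.

In either case the new step and the new pair are apart. In the first coordinate this holds because $h'_1<K<g'_1$. In the other coordinates it holds because the closures of $R'$ and $R''$ are apart. Both new sets lie in the smallest box containing $S$, so both are apart from $P_1,\dots,P_n$, which are still mixed. This contradicts the maximality of $n$. ∎

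*Proof of part 1.* Suppose that $T$ is NIP and $\operatorname{op}(\pi)\ge m\geq 1$. Take an indiscernible $m$-pattern in $\pi$, and let $B=(0,1)^m$.

By (3), the pairs $(a_g,a_h)$ with $g,h\in B$ realize finitely many types over $E_B$. By Lemma 3, the types with $g_i<h_i$ are distinct from those with $g_i>h_i$. So some formula $\chi_i(x,x')$ over $E_B$ belongs to all of the former and none of the latter. Put
$$\psi_i(x,x')=\chi_i(x,x')\wedge\neg\chi_i(x',x).$$

Given a finite set $X$ with linear orders $<_1,\dots,<_m$, choose strictly increasing maps $\eta_i:(X,<_i)\to(0,1)$ and set
$$f(u)=a_{(\eta_1(u),\dots,\eta_m(u))}.$$
Then $\psi_i(f(u),f(v))$ holds exactly when $u<_iv$, including in the case $u=v$. Hence $\operatorname{Rk}(\pi)\ge m$.

Together with (2), this gives $\operatorname{Rk}=\operatorname{op}$. Additivity follows from Lemma 2, and induction gives $r(n)=n\,r(1)$. ∎

## 6. Two remarks

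**Why boxes?** The argument in [GP] transposes two points that are adjacent in one order, and then treats them as realizing the same quantifier-free type over the remaining points. For $m\ge2$ this needs further justification, since points adjacent in one order need not be adjacent in another. In Lemma 3 both points lie in one box from the start, so the issue does not arise.

**The constant in part 2.** The proof in [GP] gives $r(k\ell)\ge\ell^2-1$ when a formula $G(x,x')$ on $k$-tuples codes all finite graphs. The theorem does not need this estimate, but it too can be obtained without counting.

Let $\ell\geq2$. Label $\ell^2-1$ given orders on $X$ as $\prec$ and $<_{ij}$, where $1\le i,j\le \ell$ and $(i,j)\ne(1,2),(2,1)$. Define a graph on $X\times\{1,\dots,\ell\}$ as follows. For $u\prec v$, join $(u,1)$ to $(v,2)$, and join $(u,i)$ to $(v,j)$ whenever $u<_{ij}v$. Add no other edges. Code this graph using $G$, and send $u$ to the tuple of codes of $(u,1),\dots,(u,\ell)$. Then $G(x_1,x'_2)$ codes $\prec$, and $<_{ij}$ is coded by
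$$\bigl(G(x_1,x'_2)\wedge G(x_i,x'_j)\bigr)\vee\bigl(G(x'_1,x_2)\wedge\neg G(x'_i,x_j)\bigr).$$
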